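\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\ov}{\overline}

\begin{document}

\title{Lie Superepimorphisms onto Prime Superalgebras and Their Lie Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a prime associative superalgebra over a field of characteristic not $2$, and let $d$ be the dimension of its central closure. All Lie superepimorphisms from associative superalgebras onto $A$ are standard if and only if $A_1=0$ or $d>4$. If $d>8$, all Lie superepimorphisms from Lie ideals of associative superalgebras onto noncentral Lie ideals of $A$ are standard. This remains true modulo the center, except for forms of $\mathfrak{psl}(2|2)$ and, in characteristic $3$, of $\mathfrak{psl}_3$. The bound $8$ and both exceptions are necessary. An extension to semiprime superalgebras is also given.
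\end{abstract}

\maketitle

\section{Introduction}

Herstein \cite{Her1} asked whether the Lie isomorphisms of a simple ring, of its derived Lie ring, and of the latter modulo its center come from associative isomorphisms and antiisomorphisms. Functional identities have answered these questions for prime rings and their Lie ideals \cite{Bre,BC,BBCM}; see \cite{FIbook}. For superalgebras the answers have been partial.

Bahturin and Bre\v sar \cite{BB} used the Grassmann envelope to treat certain gradings induced by idempotents. Wang described Lie superhomomorphisms of prime superalgebras \cite{W1} and of their Lie ideals \cite{W2}, assuming that the odd part is not algebraic of small bounded degree. This leaves out the superalgebras of low dimension, and also infinite-dimensional ones such as algebras of operators graded by an idempotent of rank one. Bahturin, Bre\v sar and \v Spenko \cite[Theorem 6.1]{BBS} proved that Lie superautomorphisms of a unital central simple superalgebra are standard unless its dimension is $2$ or $4$. They also settled three classes of prime superalgebras, but not the general prime case. Some superalgebras of infinite matrices are discussed by Leites and Lozhechnyk in the appendix to \cite{Eg}.

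We solve the problem for all prime superalgebras $A$, unital or not. The maps need only be surjective, and their domain is an arbitrary associative superalgebra. Theorem \ref{Tmain} says that all such maps are standard precisely when $A$ is trivially graded or its central closure has dimension greater than $4$. It also answers the questions on Lie ideals and their central quotients. There the sharp bound on the dimension is $8$, and the central quotients have two further exceptions: $\mathfrak{psl}(2|2)$, and $\mathfrak{psl}_3$ in characteristic $3$. As an application we treat semiprime superalgebras. Superinvolutions and characteristic $2$ are not considered.

There are three cases. If $A$ has no polynomial identity, we follow \cite{BB} in passing to the Grassmann envelope. We place it in an algebra of formal sums, where it is $d$-free whatever the grading; compare the treatment of tensor products in \cite{BBK}. In the second case the central closure has finite dimension greater than $8$. The main point is that, after extending scalars, the map factors modulo the center through a finite-dimensional simple quotient of its domain. We then use a Peirce decomposition, as Martindale did for rings \cite{Mart}. The third case consists of the remaining small superalgebras.

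\section{Preliminaries}

We work over a field $F$ with ${\rm char}(F)\ne2$. Superalgebras are associative unless called Lie, and need not be unital. Their subspaces, ideals and subalgebras are understood to be graded, as are superhomomorphisms of all kinds. We write $[x,y]=xy-(-1)^{|x||y|}yx$ for the supercommutator. It satisfies
\begin{equation}\label{cyc}
[xy,z]=[x,yz]+(-1)^{|x|(|y|+|z|)}[y,zx].
\end{equation}
A {\em Lie ideal} of a superalgebra $B$ is a subspace $S$ with $[S,B]\subseteq S$. Let $\langle S\rangle$ be the subalgebra that it generates. By \eqref{cyc}, $[\langle S\rangle,B]\subseteq S$. Since $[s,s']b=[s,s'b]\pm s'[s,b]$, it follows that $\langle S\rangle$ contains the ideal generated by $[S,S]$.

A {\em superantihomomorphism} is a graded linear map $\psi$ with $\psi(xy)=(-1)^{|x||y|}\psi(y)\psi(x)$. Let $B^\circ$ be the space $B$ with the associative product $x*y=-(-1)^{|x||y|}yx$. It has the same supercommutator as $B$. The superhomomorphisms defined on $B^\circ$ are the negatives of the superantihomomorphisms defined on $B$.

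A superalgebra is {\em prime} if products of nonzero ideals are nonzero, and {\em semiprime} if their squares are nonzero. A semiprime superalgebra $A$ is semiprime as an algebra \cite{Mont}. Its grading automorphism $\sigma$ extends to the maximal left algebra of quotients $Q$. We denote the even part of the center of $Q$ by $C_0$ and put $A_{C_0}=AC_0+C_0$.

Let $A$ be prime. Then $C_0$ is a field. A nonzero ideal $J$ has zero left and right annihilators in $Q$, and every left $A$-module map $J\to Q$ is a right multiplication \cite[Chapter 2]{BMM}. The elements of $Q$ that supercommute with $A$ are those of $C_0$. Indeed, suppose $0\ne q\in Q_1$ does so, and take a homogeneous $l\in A$ with $0\ne lq\in A$. Then $q(lq)=-l^\sigma q^2$ and $(ql)q=l^\sigma q^2$. So $qlq=0$ and $lqAlq=0$, a contradiction. We call a subspace {\em noncentral} if it is not contained in $C_0$, and we set
$$d(A)=\dim_{C_0}A_{C_0}.$$

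A superalgebra is PI if its even part is PI \cite{BCo}, and $A$ is PI if one of its nonzero ideals is \cite[Section 6.4]{BMM}. Suppose that $A$ is PI, and let $Z_0$ be the even part of its center. By Rowen's theorem \cite{Row}, each nonzero ideal contains a nonzero homogeneous central element, and so meets $Z_0$ nontrivially. Localizing at $Z_0$ and applying Kaplansky's theorem gives the graded Posner theorem: $C_0$ is the field of fractions of $Z_0$, and $Q=AC_0$ is a finite-dimensional central simple superalgebra over $C_0$. Thus $A$ is PI if and only if $d(A)<\infty$.

In this case let $K$ be the algebraic closure of $C_0$. We call $M=A_{C_0}\otimes_{C_0}K$ the {\em type} of $A$. The finite-dimensional simple superalgebras over $K$ are the matrix superalgebras $M(p|q)$ and the superalgebras $Q(n)=M_n(K)\oplus M_n(K)u$, where $u$ is odd, commutes with $M_n(K)$, and $u^2=1$ \cite{Wall}. Each is $M_n(D)$ with $D=K$ or $D=K+Ku$ and with homogeneous matrix units $e_{ij}$. We call $n$ its {\em size}. Those of size at most $2$ are
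$$K,\quad Q(1),\quad M(1|1),\quad M_2(K)=M(2|0),\quad Q(2),$$
of dimensions $1,2,4,4,8$. All others have dimension at least $9$.

Bars denote images in $Q/C_0$ or in $M/K$. Let $S$ be a Lie ideal of $B$. A Lie superhomomorphism $\alpha:S\to\ov A$ is {\em standard} if $\alpha(s)=\ov{\theta(s)}$ for all $s\in S$, where $\theta:\langle S\rangle\to A_{C_0}$ is a superhomomorphism or the negative of a superantihomomorphism. A Lie superhomomorphism $\varphi:S\to A$ is {\em standard} if $\ov\varphi$ is. Equivalently, $\varphi=\theta+\tau$ on $S$, where $\tau:S\to C_0$ is linear and vanishes on $S_1+[S,S]$. A {\em Lie superepimorphism} is a surjective Lie superhomomorphism.

\section{First case: no polynomial identity}

We recall the notion of a $d$-free set. Let $\cQ$ be a unital algebra with center $\cC$, and let $x_1,\dots,x_m$ range over $\cX\subseteq\cQ$. For $I,I'\subseteq\{1,\dots,m\}$ consider
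$$\Phi=\sum_{i\in I}E_ix_i+\sum_{j\in I'}x_jE'_j .$$
Here and below the coefficients are functions $\cX^m\to\cQ$, and a function indexed by $i$ or $j$ does not depend on $x_i$ or $x_j$, respectively. The set $\cX$ is {\em $d$-free} if the following holds. Whenever $\Phi=0$ and $|I|,|I'|\le d$, or $\Phi$ takes values in $\cC$ and $|I|,|I'|\le d-1$, we have
$$E_i=\sum_{j\in I'\setminus\{i\}}x_jp_{ij}+\lambda_i,\qquad E'_j=-\sum_{i\in I\setminus\{j\}}p_{ij}x_i-\lambda_j,$$
where $\lambda_i$ takes values in $\cC$ and is zero unless $i\in I\cap I'$. A set containing a $d$-free set is $d$-free \cite[Corollary 3.5]{FIbook}. We need the following result, stated here for algebras over $F$.

\begin{theorem}\cite[Theorem 6.19]{FIbook}\label{TFI}
Let $\mathcal S$ be a Lie ideal of an algebra and $\alpha:\mathcal S\to\cQ/\cC$ a Lie homomorphism whose range is the image of a $7$-free subset of $\cQ$. Then there are an additive map $\Theta:\langle\mathcal S\rangle\to\cQ$ and an idempotent $\varepsilon\in\cC$ such that $\alpha(x)=\Theta(x)+\cC$ on $\mathcal S$, the map $\varepsilon\Theta$ is a homomorphism, and $(1-\varepsilon)\Theta$ is the negative of an antihomomorphism.
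\end{theorem}

For the rest of this section $A$ is prime and not PI. Let $G=G_0\oplus G_1$ be the unital Grassmann algebra on countably many generators. For a graded space $V$ put $G(V)=G_0\otimes V_0+G_1\otimes V_1$. Let $\widehat Q$ be the algebra of all formal, possibly infinite, sums $\sum_m mq_m$. Here $m$ runs over the monomial basis of $G$, $q_m\in Q$, and $G$ commutes with $Q$. Let $\cQ$ be the subalgebra of sums in which each $q_m$ has the parity of $m$. It contains $\cA=G(A)$, and we regard both as ungraded algebras.

For $gx,g'y\in\cQ$ with homogeneous factors we have $[gx,g'y]=gg'[x,y]$. Hence the center $\cC$ of $\cQ$ consists of the elements of $\cQ$ with all coefficients in $C_0$, and it is also the centralizer of $\cA$. Inspection of the terms of lowest degree shows that its only idempotents are $0$ and $1$.

For a nonzero ideal $J$ of $A$, let $G^k(J)$ be the part of $G(J)$ involving only monomials of degree at least $k$. It is an ideal of $\cA$ with zero left and right annihilators in $\widehat Q$, and $G^k(J)^2\supseteq G^{2k+2}(J^2)$.

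\begin{lemma}\label{Lglue}
{\rm(a)} Let $V$ be the span of the monomials of parity $i$ and degree at least $k$. For each $G_0$-linear map $f:V\to\widehat Q$ there is a unique $h\in\widehat Q$ with $f(g)=gh$ for all $g\in V$.

{\rm(b)} Each left $\cA$-module map $f:G^k(J)\to\cQ$ is the right multiplication by an element of $\cQ$.
\end{lemma}

\begin{proof}
(a) The space $V$ has zero annihilator in $\widehat Q$, which gives uniqueness. For $g,g',g''\in V$ we have $g''g'f(g)=f(g''g'g)=(-1)^ig''gf(g')$. Hence
$$g'f(g)=(-1)^igf(g').$$
Let $g$ be a monomial. Given a monomial $m$, take $g'$ disjoint from $g$ and $m$. We see that $m$ can occur in $f(g)$ only if $g$ divides it. So $f(g)=gh_g$, where $h_g$ involves no generator occurring in $g$. Moreover $g'g(h_g-h_{g'})=0$. Comparing two choices of $g$ with a third one disjoint from both and from $m$, we find that the coefficient of $m$ in $h_g$ is the same for all $g$ disjoint from $m$. These coefficients define $h$.

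(b) For $a\in\cA$ and $g\in G_0$ we have $af(gz)=f(agz)=agf(z)$, so $f$ is $G_0$-linear. By (a), $f(gx)=gh(x)$ for homogeneous $x\in J$. By uniqueness, $h$ extends to a left $A$-module map $J\to\widehat Q$. Each of its coefficients is a right multiplication, so $h(x)=xq$ with $q\in\widehat Q$. Finally, $G^k(J)q\subseteq\cQ$ forces $q\in\cQ$.
\end{proof}

The next two lemmas adapt the arguments of Beidar and Chebotar, presented in \cite{FIbook}, to the pair $\cA\subseteq\cQ$. Only one even element is used, which is why the odd part is subject to no condition.

\begin{lemma}\label{Lt}
Let $J$ be a nonzero ideal of $A$ and $n\ge1$. There are $t\in A_0$ and an ideal $\cJ\subseteq G(J)$ of $\cA$ with the following properties. The indices $u,v$ run from $0$ to $n$, coefficients lie in $\cQ$, and identities hold for all $y,z\in\cJ$.
\begin{itemize}
\item[(a)] If $\sum a_uzt^u=0$ or $\sum t^uza_u=0$, then all $a_u=0$. In particular, $1,t,\dots,t^n$ are independent over $\cC$.
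\item[(b)] If $\sum E_u(y)zt^u+\sum t^vyE'_v(z)=0$, then there are $p_{uv}\in\cQ$ with $E_u(y)=\sum_vt^vyp_{uv}$ and $E'_v(z)=-\sum_up_{uv}zt^u$. If $E'_v=0$, then $p_{uv}=0$.
\item[(c)] If $\sum a_uzt^u+\sum t^vzb_v=0$, then $a_u\in\sum_{b_v\ne0}\cC t^v$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $A_0$ is not PI, there are $t,y_i\in A_0$ with
$$w=\sum_\pi{\rm sgn}(\pi)\,y_0t^{\pi(0)}y_1\cdots y_nt^{\pi(n)}y_{n+1}\ne0,$$
where $\pi$ runs over the permutations of $0,\dots,n$. Put $J'=J\cap AwA$ and $\cJ=G^2(J')\subseteq\cA w\cA$. The expression $w$ is alternating in $t^0,\dots,t^n$. So for every $c\in\cJ$ and every $v$ there are $r_l,s_l\in\cA$ with
\begin{equation}\label{sep}
\sum_lr_lt^us_l=\delta_{uv}c\qquad(0\le u\le n).
\end{equation}

(a) In the first identity replace $z$ by $zr_l$, multiply on the right by $s_l$ and sum. We get $a_v\cJ^2=0$, so $a_v=0$. The second identity is symmetric.

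(b) Replace $y$ by $s_ly$, multiply on the left by $r_l$ and sum. By \eqref{sep}, for each $c\in\cJ^2$ there are $f_{uv}(c)\in\cQ$ with $cE'_v(z)=-\sum_uf_{uv}(c)zt^u$ for all $z$. They are unique by (a), so $f_{uv}$ is a left $\cA$-module map. By Lemma \ref{Lglue}, it is the right multiplication by some $p_{uv}$ on $G^6(J'^2)$. This gives the formula for $E'_v$. The other assertions follow from (a).

(c) Replace $z$ by $yz$. By (b), $a_uy=\sum_{b_v\ne0}t^vyp_{uv}$. Replacing $y$ by $ya$, $a\in\cA$, gives $\sum t^vy[a,p_{uv}]=0$. Hence $p_{uv}\in\cC$ and $a_u=\sum p_{uv}t^v$.
\end{proof}

\begin{lemma}\label{Lfree}
If $R$ is a noncentral Lie ideal of $A$, then $G(R)$ is a $d$-free subset of $\cQ$ for every $d$.
\end{lemma}

\begin{proof}
A noncentral Lie ideal of a prime non-PI superalgebra contains $[J,A]$ for some nonzero ideal $J$; see \cite[Theorem 3.2]{Mont}, and \cite{Her2} for trivial gradings. Apply Lemma \ref{Lt} with $n=2d+2$, which bounds all exponents of $t$ needed below. It suffices to show that $\cX=[t,\cJ]\subseteq G(R)$ is $d$-free. Note that $t\cX+\cX t\subseteq\cX$. Consider more generally
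$$\Phi=\sum_{i\in I}\sum_{u=0}^aE_{iu}x_it^u+\sum_{j\in I'}\sum_{v=0}^bt^vx_jE'_{jv}.$$
Coefficients with indices out of range are zero. We write $\Phi(x_lt)$ for the result of substituting $x_lt$ for $x_l$. For $l\in I$, the expression $\Phi(x_lt)-\Phi t$ has the same form, with data $I\setminus\{l\},I',a+1,b$. The coefficients in its first sum are
\begin{equation}\label{red}
E_{iu}(x_lt)-E_{i,u-1}.
\end{equation}
There is a mirror operation $\Phi(tx_l)-t\Phi$ for $l\in I'$. We shall also use
\begin{equation}\label{sub}
\begin{split}
\sum E_u[t,z]t^u&=\sum(E_ut-E_{u-1})zt^u,\\
\sum t^v[t,z]E'_v&=\sum t^vz(E'_{v-1}-tE'_v).
\end{split}
\end{equation}

{\em Step 1. If $I'=\emptyset$ and $\Phi=0$, then all $E_{iu}=0$; and symmetrically.} For $|I|=1$ use \eqref{sub}, Lemma \ref{Lt}(a) and descending induction on $u$. For $|I|>1$ and $i\in I$, choose $l\in I\setminus\{i\}$. By induction on $|I|$ the functions \eqref{red} vanish, and descending induction on $u$ gives $E_{iu}=0$.

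{\em Step 2. If $\Phi=0$, then}
\begin{equation}\label{std}
E_{iu}=\sum_{j\in I'\setminus\{i\}}\sum_{v=0}^bt^vx_jp_{iujv}+\sum_{v=0}^b\lambda_{iuv}t^v,
\end{equation}
{\em where $\lambda_{iuv}$ takes values in $\cC$ and is zero if $i\notin I'$.} By Step 1, \eqref{std} is equivalent to its mirror statement
$$E'_{jv}=-\sum_{i\ne j}\sum_up_{iujv}x_it^u-\sum_u\lambda_{juv}t^u.$$
We use induction on $|I|+|I'|$. If $|I|>1$, the functions \eqref{red} have the form \eqref{std}, and hence so do the $E_{iu}$, by descending induction on $u$. The case $|I'|>1$ is symmetric. By Step 1, only the case $I=\{i\}$, $I'=\{j\}$ remains. Fix the other variables and drop the subscripts $i,j$.

Suppose $i=j$. By \eqref{sub} and Lemma \ref{Lt}(c), $E_ut-E_{u-1}$ is a polynomial in $t$ over $\cC$ of degree at most $b+1$. Descending induction shows that $E_u$ is such a polynomial of degree at most $a+b+1$. Ascending induction and the independence of the powers of $t$ then show that its degree is at most $b$.

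Suppose $i\ne j$, and put $x_i=[t,z]$, $x_j=[t,y]$. Lemma \ref{Lt}(b) gives
$$E_ut-E_{u-1}=\sum_{v\le b+1}t^vyp_{uv},\qquad E'_{v-1}-tE'_v=-\sum_up_{uv}zt^u.$$
Since $\sum_vt^v(E'_{v-1}-tE'_v)=0$, we have $\sum_vt^vp_{uv}=0$. Therefore
$$E_ut-E_{u-1}=\sum_{v\le b+1}[t^v,y]p_{uv}=\sum_{v\le b}t^vx_jp'_{uv}$$
for suitable $p'_{uv}\in\cQ$. Descending induction on $u$ yields \eqref{std}.

{\em Step 3. If $a=b=0$ and $\Phi$ takes values in $\cC$, then $\Phi=0$.} Apply the mirror operation for each $l\in I'$ in turn. We obtain $\Phi^*=\sum_{i\in I}E_i^*x_i$. Its values are polynomials in $t$ over $\cC$ of degree at most $|I'|$, and the coefficient of $t^{|I'|}$ is $\pm\Phi$. Step 1, applied to $\Phi^*t-t\Phi^*=0$, gives $E_i^*=0$. Hence $\Phi=0$.

Steps 2 and 3 prove that $\cX$ is $d$-free.
\end{proof}

\begin{theorem}\label{T1}
Let $R$ be a noncentral Lie ideal of a prime non-PI superalgebra $A$, and let $S$ be a Lie ideal of a superalgebra $B$. Then every Lie superepimorphism $\alpha:S\to\ov R$ is standard.
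\end{theorem}

\begin{proof}
Choose a graded linear map $\varphi:S\to R$ lifting $\alpha$. The rule $g\otimes s\mapsto g\varphi(s)+\cC$ defines a Lie homomorphism from the Lie ideal $G(S)$ of $G(B)$ onto the image of $G(R)$ in $\cQ/\cC$. By Lemma \ref{Lfree} and Theorem \ref{TFI}, it is induced by a map $\Theta$ with $\varepsilon\in\{0,1\}$. Replacing $B$ by $B^\circ$ if necessary, we may assume that $\Theta$ is a homomorphism.

Fix $g\in G_0$. For $x\in G(S)$ put $\delta(x)=\Theta(gx)-g\Theta(x)\in\cC$. From $\Theta(gx)\Theta(y)=\Theta(x)\Theta(gy)$ we get $\delta(x)\Theta(y)=\delta(y)\Theta(x)$. For each $r\in G(R)$ choose $x_r\in G(S)$ with $\Theta(x_r)\in r+\cC$. Then
$$\delta(x_r)r'-\delta(x_{r'})r\in\cC\qquad(r,r'\in G(R)),$$
and $3$-freeness gives $\delta(x_r)=0$. Any element of $G(S)$ can be chosen as some $x_r$. So $\Theta$ is $G_0$-linear on $G(S)$.

By Lemma \ref{Lglue}(a), $\Theta(g\otimes s)=gh(s)$ for homogeneous $s\in S$. Let $\theta(s)$ be the constant term of $h(s)$. This defines a graded linear map with $\theta(s)-\varphi(s)\in C_0$.

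Suppose that $\sum_ls_{l1}\cdots s_{lk_l}=0$, where the $s_{li}\in S$ are homogeneous and all the products have the same parity. A sufficiently long monomial $m$ of this parity factors, for each $l$, as $g_{l1}\cdots g_{lk_l}$ with $|g_{li}|=|s_{li}|$. Apply $\Theta$ to $\sum_l\prod_i(g_{li}\otimes s_{li})=0$ and take the coefficient of $m$. We get $\sum_l\theta(s_{l1})\cdots\theta(s_{lk_l})=0$. Hence $\theta$ extends to a superhomomorphism $\langle S\rangle\to A_{C_0}$.
\end{proof}

\section{Second case: finite dimension greater than $8$}

In this section $K$ is an algebraically closed extension of $F$, and $M,M'$ are finite-dimensional simple superalgebras over $K$. Put $L=[M,M]$ and $L'=[M',M']$. For $M(p|q)$, $L$ is the kernel of the supertrace. For $Q(n)$, it is $M_n(K)+\mathfrak{sl}_nu$. In size at least $3$, $L$ is perfect and is generated as a Lie superalgebra by the spaces $De_{ij}$, $i\ne j$. The following fact is well known.

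\begin{lemma}\label{Lsimple}
If $M$ has size at least $3$, every nonzero $\ov L$-submodule of $\ov M$ contains $\ov L$. In particular, $\ov L$ has zero centralizer in $\ov M$.
\end{lemma}

\begin{proof}
Let $U$ be the preimage of the submodule in $M$, and let $x\in U\setminus K$ be homogeneous. If $x_{ji}\ne0$ and $i,j,k$ are distinct, then $[e_{ik},[e_{kj},[x,e_{ij}]]]=x_{ji}e_{ij}$. If $x$ is diagonal, then $0\ne[x,De_{ij}]\subseteq De_{ij}$ for some $i\ne j$. In both cases $U$ contains $ce_{ij}$ with $c\in D$ invertible. Further supercommutators give all $De_{kl}$, $k\ne l$.
\end{proof}

The next proposition allows the domain to be arbitrary. The subalgebra $T$ in its proof, and the computation with it, go back to Herstein \cite{Her2}; see \cite{Lal} for superalgebras.

\begin{proposition}\label{Pfin}
Let $H$ be a finite-dimensional Lie superalgebra over $K$ with a smallest nonzero ideal $\mathfrak h$, and assume $[\mathfrak h,\mathfrak h]=\mathfrak h$. Let $B$ be a superalgebra over $K$ generated by a Lie ideal $S$, and let $\alpha:S\to H$ be a $K$-linear Lie superepimorphism. Then $B$ has an ideal $I$ such that $\alpha(I\cap S)=0$ and $B/I$ is finite-dimensional and simple.
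\end{proposition}

\begin{proof}
Note that $[B,B]\subseteq S$. Choose $I$ maximal with $\alpha(I\cap S)=0$, and factor it out. Now for each nonzero ideal $J$ we have $\alpha(J\cap S)\supseteq\mathfrak h$. So for nonzero ideals $J,J'$,
\begin{equation}\label{JJ}
\alpha([J,J'])\supseteq\mathfrak h.
\end{equation}
Hence $J\cap J'\ne0$, and then $(J\cap J')^2\ne0$. Thus $B$ is prime.

Let $N=\ker\alpha$ and $T=\{x\in B\mid\alpha([x,B])=0\}$. By \eqref{cyc}, $T$ is a subalgebra. By the Jacobi identity, $[T,S]\subseteq T$ and $[N,N]\subseteq T$. If $\rho\subseteq T$ is a right ideal of $B$, then so is $S\rho\subseteq[S,\rho]+\rho S\subseteq T$. By iteration $T$ contains the ideal $\rho+B\rho$, and \eqref{JJ} gives $\rho=0$.

Let $t,w\in T_0$, $c=[t,w]$ and $x\in B$. Since $[w,x]$ and $w[w,x]=[w,wx]$ lie in $S$,
$$c[w,x]=[t,w[w,x]]-w[t,[w,x]]\in T.$$
Therefore $cxc=c[w,x]t-c[w,xt]\in T$ for all $x$. Consequently
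$$c^3x=c[c,[c,x]]+2c(cx)c-c(xc)c\in T.$$
So $c^3B=0$, and $[t,w]^4=0$.

Let $r>\dim H$, and consider the nonzero element
$$f=\sum_\pi{\rm sgn}(\pi)[y_{\pi(1)},[\dots,[y_{\pi(r)},y_0]\dots]],\qquad y_i=[u_i,v_i],$$
of the free algebra. Its values on $B_0$ lie in $N_0$. If $f_1,\dots,f_4$ are copies of $f$ in disjoint variables, then $[[f_1,f_2],[f_3,f_4]]^4$ is a nontrivial identity of $B_0$. So $B$ is PI, and the even part $Z_0$ of its center is a nonzero domain.

Let $z\in Z_0$, $x\in N\cap[B,B]$ and $y\in[B,B]$. Then $[\alpha(zx),\alpha(y)]=[\alpha(x),\alpha(zy)]=0$. The centralizer of $\mathfrak h$ in $H$ is an ideal not containing $\mathfrak h$, so $\alpha(zx)=0$. Thus $Z_0$ acts on the finite-dimensional space $\alpha([B,B])$. The action is faithful by \eqref{JJ} with $J=zB$. Hence $Z_0\cong K$, and the graded Posner theorem shows that $B$ is finite-dimensional and simple.
\end{proof}

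Let $\ov L\subseteq H\subseteq\ov M$ and $\ov{L'}\subseteq H'\subseteq\ov{M'}$ be $K$-subspaces. We call $H$ {\em exceptional} if $H=\ov L$ and either $M=M(2|2)$, or $M=M_3(K)$ and ${\rm char}(K)=3$. Given a Lie superhomomorphism $\beta:H'\to H$ and a homogeneous $x$ with $\ov x\in H'$, write $\beta x$ for a representative of $\beta(\ov x)$ of the same parity. The element $[\beta x,\beta y]\in M$ does not depend on the representatives. We shall use the condition
\begin{equation}\label{Z}
xy=yx=0\quad\Longrightarrow\quad[\beta x,\beta y]=0 .
\end{equation}
In characteristic $0$, the automorphisms of the simple Lie superalgebras $\ov L$ were found by Serganova \cite{Ser}. We need the following version, valid in every characteristic other than $2$.

\begin{proposition}\label{Piso}
Let $M,M'$ have size at least $3$, and let $\beta:H'\to H$ be a $K$-linear Lie superisomorphism. If $H$ is exceptional, assume that \eqref{Z} holds for homogeneous $x,y\in L'$. Then $\beta$ is induced by a superisomorphism or the negative of a superantiisomorphism $M'\to M$.
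\end{proposition}

\begin{proof}
Number the matrix units of $M'$ so that $e'_{12}$ is even. Let $n$ be the size of $M$.

{\em Step 1. We may assume that $\beta e'_{12}=e_{12}$ and $\beta e'_{21}=e_{21}$.} The even element $x=\beta e'_{12}$ is ad-nilpotent on $M$. After adding a scalar it is therefore nilpotent and nonzero. The corresponding property of $e'_{12}$ gives
\begin{equation}\label{ext}
x^2z-2xzx+zx^2\in Kx+K\qquad(z\in M_0,\ \ov z\in H).
\end{equation}
Put $x$ in upper triangular Jordan form using a homogeneous basis, with a largest block, of order $k$, in the first place. Take $z=e_{k1}$. If $k=2$, then \eqref{ext} gives $x=e_{12}$.

If $k\ge3$, then $e_{k-2,1}-2e_{k-1,2}+e_{k3}\in Kx+K$. This forces $k=n=3$ and ${\rm char}(K)=3$, so $M$ is $M_3(K)$ or $Q(3)$. Now $z=e_{11}$ would give $e_{13}\in Kx+K$. Hence $\ov{e_{11}}\notin H$, so $M=M_3(K)$ and $H$ is exceptional. By \eqref{Z}, $\beta e'_{13}$ and $\beta e'_{32}$ lie in the centralizer $K[x]$ of $x$. They therefore commute, contrary to $[e'_{13},e'_{32}]=e'_{12}$.

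Thus $x$, and likewise a suitable $y=\beta e'_{21}$, is a matrix of rank one and square zero. From $2xyx=[[x,y],x]\in2x+K$ and $xyx\in Kx$ we get $xyx=x$. So $x=e_{12}$ and $y=e_{21}$ in a suitable homogeneous basis.

Put $f_1=e_{11}$, $f_2=e_{22}$, $f_3=1-f_1-f_2$ and $M_{ij}=f_iMf_j$, and similarly for $M'$. We identify $\sum_{i\ne j}M_{ij}$ with its image in $\ov M$.

{\em Step 2. We may assume that $\beta(M'_{13})=M_{13}$ and $\beta(M'_{32})=M_{32}$.} In every characteristic other than $2$,
$$M_{13}+M_{32}=\{z\in H\mid[[e_{12},e_{21}],z]=z,\ [e_{12},z]=0\}.$$
So $M_{13}+M_{32}=X\oplus Y$, where $X=\beta(M'_{13})$ and $Y=\beta(M'_{32})$. These four spaces have the same dimension. Let $w=a+b$ and $w'=a'+b'$ be homogeneous elements of $X$, with $a,a'\in M_{13}$ and $b,b'\in M_{32}$. The spaces $M'_{13}$ and $[e'_{21},M'_{13}]=M'_{23}$ annihilate each other. Hence
\begin{equation}\label{quad}
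[w,[e_{21},w']]=-ab'e_{21}\mp e_{21}a'b+(be_{21}a'\pm b'e_{21}a)
\end{equation}
is a scalar $\lambda$, and $\lambda=0$ if \eqref{Z} holds. The three terms lie in $M_{11}$, $M_{22}$ and $M_{33}$.

Suppose that $X\cap M_{13}=X\cap M_{32}=0$. Then $X$ projects onto both $M_{13}$ and $M_{32}$. Assume first that $\ov{f_3}=\beta(\ov z)$ for some even $z$. Then $[z,e'_{12}]$ and $[z,e'_{21}]$ are scalars with zero component in $M'_{33}$, so they vanish. Hence $[z,M'_{13}]\subseteq M'_{13}$ and $[f_3,X]\subseteq X$. This is impossible, since $[f_3,a+b]=b-a$.

So $\ov{f_3}\notin H$. This means that $H=\ov L$ and $M=M(p|q)$ with $p=q$ in $K$. If $n\le4$, then $H$ is exceptional and $\lambda=0$. If $n\ge5$, then again $\lambda=0$, because $\lambda f_3$ has rank at most $2$ by \eqref{quad}. The first term of \eqref{quad} now gives $M_{13}M_{32}e_{21}=0$, which is false.

Thus $X$ contains a nonzero homogeneous element of $M_{13}$ or $M_{32}$. If it is $a\in M_{13}$, take $w=a$. The second term of \eqref{quad} vanishes, so $\lambda=0$ and $b'e_{21}a=0$. Here $b'$ is a column and $e_{21}a$ a nonzero row, both with homogeneous entries in $D$. Hence $b'=0$ and $X=M_{13}$. In the other case $X=M_{32}$ in the same way.

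The same argument applies to $Y$, so $\{X,Y\}=\{M_{13},M_{32}\}$. If $X=M_{32}$, replace $M'$ by $(M')^\circ$, with the idempotents $-f'_2,-f'_1,-f'_3$. This interchanges $M'_{13}$ and $M'_{32}$.

{\em Step 3.} We have $M_{23}=[e_{21},M_{13}]$, $M_{31}=[M_{32},e_{21}]$, $M_{12}=[M_{13},M_{32}]$ and $M_{21}=[M_{23},M_{31}]$. So $\beta$ maps $M'_{ij}$ onto $M_{ij}$ for all $i\ne j$. Let $\Gamma_{ij}\subseteq M'\times M$ be the graph of this restriction. For distinct $i,j,k$, the supercommutator on $M_{ij}\times M_{jk}$ is the product. Hence $\Gamma_{ij}\Gamma_{jk}=\Gamma_{ik}$, and
$$\Gamma_{ij}\Gamma_{ji}=\Gamma_{ik}\Gamma_{kj}\Gamma_{ji}=\Gamma_{ik}\Gamma_{ki}.$$
Denote this space by $\Gamma_{ii}$. Then $\Gamma_{ii}\Gamma_{ij}=\Gamma_{ik}\Gamma_{ki}\Gamma_{ij}=\Gamma_{ij}$, and likewise $\Gamma_{ji}\Gamma_{ii}=\Gamma_{ji}$. So $\sum_{i,j}\Gamma_{ij}$ is a proper subalgebra of $M'\times M$ that projects onto both factors. As the factors are simple, it is the graph of a superisomorphism $\theta$. The induced map $\ov\theta$ agrees with $\beta$ on generators of $\ov{L'}$, hence on $\ov{L'}$. For $z\in H'$, the element $\beta(z)-\ov\theta(z)$ then centralizes $\ov L$, and so is zero.
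\end{proof}

We return to a prime superalgebra $A$ over $F$, of type $M$. Let $B=\langle S\rangle$, where $S$ is a Lie ideal, and let $\alpha:S\to\ov A$ be a Lie superhomomorphism. Put $B_K=B\otimes_FK$ and $S_K=S\otimes_FK$. Extend $\alpha$ to a $K$-linear map $S_K\to\ov M$, with range $H$. {\em Assume that $\ov L$ is perfect and is the smallest nonzero ideal of $H$.}

Proposition \ref{Pfin} gives a surjective superhomomorphism $\pi:B_K\to M'$ such that $\alpha$ factors through $\pi(S_K)\supseteq L'$. As $H$ has zero center, we obtain a Lie superepimorphism
\begin{equation}\label{beta}
\beta:H'=\ov{\pi(S_K)}\to H,\qquad\beta(\ov{\pi(s)})=\alpha(s).
\end{equation}

\begin{lemma}\label{Ldesc}
{\rm(a)} Let $\alpha=\ov\varphi$ for a Lie superhomomorphism $\varphi:S\to A$. If $M'$ has size at least $3$, then \eqref{Z} holds for homogeneous $x,y\in L'$. If $S=B$, it holds for all homogeneous $x,y\in M'$, whatever the size.

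{\rm(b)} If $\beta$ is induced by a superhomomorphism or the negative of a superantihomomorphism $M'\to M$, then $\alpha$ is standard, with $\theta$ of the same kind.
\end{lemma}

\begin{proof}
(a) Extend $\varphi$ to $S_K\to M$, and let $I=\ker\pi$. Then $\varphi(I\cap S_K)\subseteq K$, so $\varphi([S_K,I\cap S_K])=0$. By \eqref{cyc},
$$B'=\{b\in B_K\mid\varphi([b,I])=0\}$$
is a subalgebra. It contains $[S_K,S_K]$ by the Jacobi identity, and it equals $B_K$ if $S=B$. In both cases $\pi(B')=M'$, and the elements $x,y$ in question lift to $B'\cap S_K$.

The formula $\psi(\pi(a),\pi(b))=\varphi([a,b])$, $a,b\in B'$, defines a bilinear map on $M'$. It satisfies \eqref{cyc} with $\psi$ in place of the supercommutator, and $\psi(x,y)=[\beta x,\beta y]$. Since $M'$ is semisimple, $x=xx'x$ for some homogeneous $x'$. If $xy=yx=0$, then
$$\psi(x,y)=\psi(x\cdot x'x,y)=\psi(x,x'xy)\pm\psi(x'x,yx)=0.$$

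(b) Replacing $B$ by $B^\circ$ if necessary, we have a superhomomorphism $\theta:B\to M$ that induces $\alpha$. We must show that $\theta(S)\subseteq A_{C_0}$. Since $\theta(S)\subseteq A_{C_0}+K$, both $\theta(S_1)$ and $\theta([S,S])$ lie in $A_{C_0}$. As $[[H,H],H]\ne0$, there are $x\in[S,S]$ and $y\in S$ with $c=[\theta(x),\theta(y)]\in A_{C_0}\setminus C_0$. Let $s\in S_0$ and $\theta(s)=a+\kappa$, with $a\in A_{C_0}$ and $\kappa\in K$. Then
$$\kappa c=\theta([sx,y])-[a\theta(x),\theta(y)]\in A_{C_0}+K.$$
In $M=A_{C_0}\otimes_{C_0}K$ this forces $\kappa\in C_0$.
\end{proof}

If $8<d(A)<\infty$ and $R$ is a noncentral Lie ideal of $A$, then $\ov{RK}\supseteq\ov L$ by Lemma \ref{Lsimple}. We call $R$ {\em exceptional} if $\ov{RK}$ is exceptional. No Lie ideal of a non-PI superalgebra is called exceptional.

\begin{theorem}\label{T2}
Let $A$ be prime with $8<d(A)<\infty$. Let $\alpha:S\to\ov R$ be a Lie superepimorphism, where $R$ is a noncentral Lie ideal of $A$ and $S$ is a Lie ideal of a superalgebra. If $R$ is not exceptional, or if $\alpha$ lifts to a Lie superhomomorphism $S\to A$, then $\alpha$ is standard.
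\end{theorem}

\begin{proof}
By Lemma \ref{Lsimple}, the construction \eqref{beta} applies with $B=\langle S\rangle$ and $H=\ov{RK}$. We have $\beta(\ov{L'})\supseteq[H,H]=\ov L$, so $\dim\ov{L'}\ge7$. Hence $M'$ has size at least $3$. The kernel of $\beta$ does not contain $\ov{L'}$, so it is zero by Lemma \ref{Lsimple}. Now apply Lemma \ref{Ldesc} and Proposition \ref{Piso}.
\end{proof}

The two exceptional Lie superalgebras are known to have extra automorphisms \cite{Ser,St}. We recall explicit ones. Composed with the quotient map $L\to\ov L$, they give nonstandard Lie superepimorphisms.

\begin{example}\label{Eexc}
Let $M=M(2|2)$, and let $c^*$ be the adjugate of a $2\times2$ matrix $c$. Fix the even part $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ of $\ov L$, and on the odd part put
$$\begin{bmatrix}0&b\\c&0\end{bmatrix}\mapsto\begin{bmatrix}0&b+c^*\\c&0\end{bmatrix}.$$
This commutes with the action of the even part, and changes the square of an odd element by the scalar $\det c$. So it is an automorphism. For $b=0$ and $c=1$, it sends an odd element of square zero to an invertible one.

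Let $M=M_3(K)$ with ${\rm char}(K)=3$. There is an automorphism of $\ov L$ that fixes $e_{11}-e_{22},e_{12},e_{21},e_{13},e_{23}$ and sends $e_{32}\mapsto e_{32}+e_{13}$, $e_{31}\mapsto e_{31}-e_{23}$. No element of $e_{32}+e_{13}+K$ has square zero.
\end{example}

\section{Third case: dimension at most $8$}

If $d(A)=1$, every Lie superhomomorphism into $A$ is standard, with $\theta=0$. Four types remain.

\begin{theorem}\label{T3}
Let $A$ be prime of type $M_2(K)$ or $Q(2)$. Then every Lie superepimorphism $\varphi:B\to A$ is standard. For type $M_2(K)$, $\theta$ can be chosen to be a superhomomorphism.
\end{theorem}

\begin{proof}
Here $\ov M$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_2\oplus\mathfrak{sl}_2u\oplus Ku$. As $[u,xu]=2x$, in both cases $\ov L$ is perfect and is the smallest nonzero ideal of $\ov M$. So \eqref{beta} gives $\beta:\ov{M'}\to\ov M$. The Lie superalgebra $\ov{M'}$ is not solvable, so $M'$ is not $K$, $Q(1)$ or $M(1|1)$. Hence $\ov{L'}$ is the smallest nonzero ideal of $\ov{M'}$, and $\beta$ is injective. Comparing dimensions, we may take $M'=M$.

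Every automorphism of $\mathfrak{sl}_2$ is a conjugation, so we may assume that $\beta$ fixes $\mathfrak{sl}_2$. By Lemma \ref{Ldesc}(b), this settles type $M_2(K)$.

For $Q(2)$, Schur's lemma gives $\beta(xu)=\lambda xu$ for $x\in\mathfrak{sl}_2$, and $\beta(u)=\mu u$. From $[u,xu]=2x$ we get $\lambda\mu=1$. By Lemma \ref{Ldesc}(a),
$$0=[\beta(e_{11}u),\beta(e_{22}u)]=\tfrac12(\mu^2-\lambda^2).$$
Thus $\lambda^4=1$. If $\lambda^2=1$, then $\beta$ is induced by the identity or by $\sigma$. If $\lambda^2=-1$, it is induced by the negative of the superantiautomorphism $x+yu\mapsto x^*+\lambda y^*u$. Lemma \ref{Ldesc}(b) completes the proof.
\end{proof}

Nonstandard Lie superautomorphisms of $Q(1)$ and $M(1|1)$ appear in \cite{BBS}. With an arbitrary domain, every prime superalgebra of these types gives a counterexample.

\begin{proposition}\label{Pbad}
If $A$ is prime of type $Q(1)$ or $M(1|1)$, there is a nonstandard Lie superepimorphism $B\to A$.
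\end{proposition}

\begin{proof}
Inspection of $M$ shows that $A_0$ is commutative, $[A_1,A_1]\subseteq Z_0$ and $A_1^3\ne0$. Let $\rho:A_0\to Z_0$ be a linear projection. Inside $A[\epsilon]/(\epsilon^3)$, take the superalgebra with $B_0=A_0+A_0\epsilon^2$ and $B_1=A_1\epsilon$. Then
$$\varphi(a_0+a_1\epsilon+a_2\epsilon^2)=a_0+a_1+\rho(a_2)$$
is a Lie superepimorphism. If it were standard, then $\theta(B_1)=A_1$, and $B_1^3=0$ would give $A_1^3=0$.
\end{proof}

Theorem \ref{T3} fails, for both types, when the domain is only a Lie ideal.

\begin{example}\label{Esmall}
Let $F=K$, let $x,y$ range over $\mathfrak{sl}_2$, and let $\kappa,\gamma,\delta$ range over $K$.

The pairs $(x+\kappa+yu,\delta)$ form a Lie ideal that generates $Q(2)\times K$. Sending such a pair to $x+\delta$ is a Lie superepimorphism onto $M_2(K)$. It is not standard, because every superhomomorphism or superantihomomorphism $Q(2)\to M_2(K)$ is zero.

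The pairs $(x+\kappa+yu+\gamma u,\ \delta+\gamma u)$ form a Lie ideal of $Q(2)\times Q(1)$. For $\lambda\ne0$, sending such a pair to
$$x+\lambda yu+\lambda^{-1}\gamma u+\lambda^2\kappa+(\lambda^{-2}-\lambda^2)\delta$$
is a Lie superepimorphism onto $Q(2)$. The odd element $w=((e_{11}-e_{22})u,0)$ satisfies $w^3=w$, while its image $w'$ satisfies $w'^3=\lambda^2w'$. So the map is not standard if $\lambda^4\ne1$.
\end{example}

\section{General prime and semiprime superalgebras}

The three cases together give the main result.

\begin{theorem}\label{Tmain}
Let $A$ be a prime associative superalgebra over $F$.
\begin{itemize}
\item[(a)] All Lie superepimorphisms from associative superalgebras onto $A$ are standard if and only if $A_1=0$ or $d(A)>4$.
\item[(b)] Let $d(A)>8$, let $R$ be a noncentral Lie ideal of $A$, and let $S$ be a Lie ideal of any associative superalgebra $B$. Then every Lie superepimorphism $S\to R$ is standard.
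\item[(c)] Under the assumptions of {\rm(b)}, every Lie superepimorphism $S\to R/(R\cap C_0)$ is standard, provided that $R$ is not exceptional.
\end{itemize}
Each of the types $Q(1)$, $M(1|1)$, $M_2(K)$, $Q(2)$ must be excluded in {\rm(b)} and {\rm(c)}, and both exceptional cases must be excluded in {\rm(c)}.
\end{theorem}

\begin{proof}
Parts (b) and (c) follow from Theorems \ref{T1} and \ref{T2}. Part (a) follows from (b) if $d(A)>8$, and from Theorem \ref{T3} and Proposition \ref{Pbad} if $1<d(A)\le8$. It is trivial if $d(A)=1$. For the last assertion see Proposition \ref{Pbad} and Examples \ref{Eexc} and \ref{Esmall}.
\end{proof}

The next corollary, with $A=B=S=R$ unital and central, recovers \cite[Theorem 6.1]{BBS} apart from its trivial one-dimensional case.

\begin{corollary}
Let $A$ and $B$ be simple, not necessarily unital, with $d(A)>4$. For a Lie superepimorphism $B\to A$, and for each of the maps in Theorem \ref{Tmain}{\rm(b),(c)}, $\theta$ is a superisomorphism or the negative of a superantiisomorphism of $B$ onto $A$.
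\end{corollary}

\begin{proof}
In the first case put $S=B$ and $R=A$. The Lie superalgebra $\ov R$ is not solvable. Indeed, if $A$ is PI, then $\ov{RK}$ contains the perfect $\ov L$. Otherwise $R\supseteq[A,A]$, as in Lemma \ref{Lfree}, and $A_0$ is not PI. Hence $[S,S]$ and $[R,R]$ are nonabelian Lie ideals, so they generate $B$ and $A$. Since $\theta([S,S])=[R,R]$, we get $\theta(B)=A$. The kernel of $\theta$ is a proper ideal, hence zero.
\end{proof}

Because Theorem \ref{Tmain} does not require injectivity, it can be applied to the prime quotients of a semiprime superalgebra. For Lie isomorphisms of semiprime rings see \cite{BM}. When $A$ is prime, the hypothesis below is equivalent to the condition in Theorem \ref{Tmain}(a). We do not claim that it is necessary in general.

\begin{theorem}
Let $A$ be a semiprime superalgebra in which every ideal with commutative even part has zero odd part. Then every Lie superepimorphism $\varphi:B\to A$ has the form $\theta+\tau$, where $\theta:B\to A_{C_0}$ and $\tau:B\to C_0$ are graded linear maps and $\tau([B,B])=0$. Moreover, there is an idempotent $\varepsilon\in C_0$ such that $\varepsilon\theta$ is a superhomomorphism and $(1-\varepsilon)\theta$ is the negative of a superantihomomorphism.
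\end{theorem}

\begin{proof}
The prime ideals of the superalgebra $A$ have zero intersection. We select three families of them, with the convention that an empty intersection is $A$.
\begin{itemize}
\item $\cP_1$ consists of the $P$ with $d(A/P)>4$. Put $I_1=\bigcap\cP_1$.
\item $\cP_2$ consists of the $P\not\supseteq I_1$ with $A/P$ of type $M_2(K)$. Put $I_2=I_1\cap\bigcap\cP_2$.
\item $\cP_3$ consists of the $P\not\supseteq I_2$ with $d(A/P)=1$.
\end{itemize}
Let $\cP$ be their union and $J=\bigcap\cP$. Then $J$ lies in every prime ideal whose quotient is not of type $Q(1)$ or $M(1|1)$. So $J_0$ is commutative, and $J_1=0$. Hence $JA_1=0$, and $J$ lies in the remaining prime ideals too. Thus $J=0$, and $A$ embeds in the product $\Pi$ of the superalgebras $(A/P)_{C_0}$, $P\in\cP$.

Applying Theorem \ref{Tmain}(a) in each component, we obtain $\theta$, $\tau$ and $\varepsilon$ with values in $\Pi$. We arrange that $\varepsilon=1$ in the components from $\cP_2\cup\cP_3$, using Theorem \ref{T3}, and that $\theta=0$ in those from $\cP_3$.

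Let $E$ be the set of even central $c\in\Pi$ such that the ideal $J_c=\{a\in A\mid ca\in A\}$ lies in no member of $\cP$. It is a subalgebra, and each such $J_c$ has zero annihilator in $\Pi$. So $AE+E$ is a left algebra of quotients of $A$. It therefore embeds in $Q$ over $A$, with $E$ going into $C_0$. It remains to show that $\varepsilon\in E$ and $\tau(B_0)\subseteq E$.

For homogeneous $x,y\in B$ and $a\in A$ we have
\begin{equation}\label{semi}
\bigl[\varepsilon\theta(x)\theta(y)-(-1)^{|x||y|}(1-\varepsilon)\theta(y)\theta(x),\,a\bigr]=[\varphi(xy),a]\in A.
\end{equation}
Take $x,y\in[B,B]$, where $\theta=\varphi$. We find that $J_\varepsilon$ contains $[rr'+(-1)^{|r||r'|}r'r,a]$ for all homogeneous $r,r'\in[A,A]$. No $P\in\cP_1$ contains all these elements. This is clear if $A/P$ is not PI. Otherwise pass to its type, and take $(r,r')=(e_{12},e_{23})$ in size at least $3$, or $(1,e_{12})$ in $Q(2)$. Also $I_1\subseteq J_\varepsilon$, and $I_1$ lies in no member of $\cP_2\cup\cP_3$. Hence $\varepsilon\in E$.

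Now take $x\in B_0$ and $y\in[B,B]$ in \eqref{semi}. Since $(2\varepsilon-1)^2=1$, we get $\tau(x)[[A,A],A]\subseteq A+\varepsilon A$. So $J_{\tau(x)}$ contains $[[A,A],A]J_\varepsilon$, which lies in no member of $\cP_1\cup\cP_2$. It also contains $I_2$, because $\tau(x)a=\varphi(x)a$ for $a\in I_2$. Hence $\tau(x)\in E$.
\end{proof}

\end{document}
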